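# Exact asymptotics and inference for least angle regression in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Least angle regression (LAR), due to Efron et al. (2004), is often run with a number $p$ of regressors comparable to or larger than the sample size $n$. The exact theory available for the Lasso in this regime does not cover it. We determine the limit of the LAR path for independent Gaussian regressors with $p/n\to\gamma\in(0,\infty)$, assuming no separation between variable entrances. In the limit, a variable enters when an integrated Brownian motion first leaves $(-1,1)$. The clock and drift of this motion are the unique solution of two equations. From this we obtain the step correlations, false discovery proportion, prediction error and estimation error along the path, as well as the length of the path. We also show that the familiar rule assigning $k$ degrees of freedom to the $k$-step fit fails at leading order: throughout the interior of the path, the true value is smaller by a positive multiple of $n$. Finally, the step correlations can be inverted into confidence intervals with asymptotically exact average coverage for selected and unselected coefficients taken together.

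## 1 Introduction

Efron et al. (2004) proposed least angle regression (LAR) as a less greedy form of forward selection. The algorithm admits the columns of a design matrix one at a time, keeps all admitted columns equally correlated with the residual, and never removes one. A modification that does remove columns computes the Lasso. Much of the inference literature for LAR concerns sequential or conditional tests (Lockhart et al., 2014; Tibshirani et al., 2016). Recently, Gregory and Nordman (2026) treated the LAR output as an estimate of a population path, obtained by running the algorithm on the response mean. For fixed $p$, and with population entrances separated by a fixed margin, they proved consistency and derived limit distributions. They left open the case $p>n$, the case of vanishing margins, and the comparison with the Lasso.

For the Lasso, such questions have precise answers when the design is Gaussian and $p$ is proportional to $n$. Its risk is known exactly (Bayati and Montanari, 2012), as is its false discovery proportion (Su et al., 2017), and it supports tests for single coefficients (Javanmard and Montanari, 2014). These results rest on convexity. LAR, in contrast, is a discontinuous function of the response, and in this regime it makes order $n$ irreversible decisions between nearly tied variables. The closest results we know stop well short of this many steps. Su (2018) showed that LAR and the Lasso agree for the first $c\sqrt{n/\log p}$ steps and located the first false selection. Donoho and Tsaig (2008) proved recovery of very sparse signals under incoherence and studied denser signals by simulation.

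Here we find the limit of the LAR path in the proportional regime. The limit also answers, for these designs, a question going back to the original paper. Efron et al. (2004) proved that the $k$-step fit has $k$ degrees of freedom under a positive cone condition. They recommended this value more generally, and based their $C_p$ stopping rule on it. Zou et al. (2007) found discrepancies smaller than one when simulating the analogous conjecture for the Lasso. For LAR we show that the discrepancy is of order $n$ and always has the same sign.

Our starting point is to reveal a Gaussian matrix along directions chosen by an algorithm. This idea is familiar from message passing (Bayati and Montanari, 2011; Bolthausen, 2014) and from studies of greedy selection (Fletcher and Rangan, 2012; Joseph, 2013). Fletcher and Rangan already use Brownian motion for null variables, and Koka et al. (2026) sample null variables sequentially along a forward selection path. We need to follow signal and null variables together for order $n$ steps, and to prove uniqueness for limit equations whose coefficients depend on an exit time.

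Section 2 rewrites LAR in continuous time, and Section 3 gives an exact finite-sample representation of its path. Section 4 contains the limit theorem and its consequences for termination, risk and degrees of freedom. Section 5 constructs confidence intervals, and Section 6 concludes. All proofs are in the Appendix.

## 2 The LAR algorithm in continuous time

Let $X=[x_1,\dots,x_p]$ be an $n\times p$ matrix in which any $\min\{n,p\}$ columns are linearly independent, and let $y\in\mathbb R^n$. On step $k$, LAR has an active set $\mathcal A_k=\{j_1,\dots,j_k\}$. Let $X_k$ hold the signed active columns and let $P_k$ project onto their span. Write $\bar b_k\in\mathbb R^p$ for the least squares coefficients on $\mathcal A_k$, and $r_k=y-X\bar b_k$, with $r_0=y$.

The *step correlation* $\hat C_k$ is the common absolute inner product of the active columns with the residual when $j_k$ enters. Put $t_k=1/\hat C_k$ and $t_0=0$. When this inner product has fallen to $1/t$, the LAR fit is
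$$
\hat y(t)=X\hat b(t)=P_ky-t^{-1}X_k(X_k^TX_k)^{-1}\mathbf 1,\qquad t_k\le t\le t_{k+1},\tag{1}
$$
with $\hat b(t)$ supported on $\mathcal A_k$ and $\hat y(t)=0$ for $t\le t_1$ (Efron et al., 2004; cf. Gregory and Nordman, 2026, Lemma 8).

The $k$-step fit is $\hat y_k=X\hat b_k=\hat y(t_{k+1})$. The algorithm ends after $m\le\min\{n,p\}$ steps, when $X^Tr_m=0$, and we set $t_{m+1}=\infty$. Tied variables are listed one at a time by index. Let $k(t)=\max\{k:t_k\le t\}$, and let $\hat T_j$ be the time at which variable $j$ enters, with $\hat T_j=\infty$ if it never does.

**Lemma 1.** *Let $u(t)=\int_0^t r_{k(\tau)}\,d\tau$. Then*
$$
y-\hat y(t)=\frac{u(t)}t,\qquad \hat b(t)=\frac1t\int_0^t\bar b_{k(\tau)}\,d\tau,\qquad \hat T_j=\inf\{t:|x_j^Tu(t)|=1\},
$$
*and $x_j^Tu(t)$ is constant for $t\ge\hat T_j$.*

Each variable is therefore a particle with position $x_j^Tu(t)$ and velocity $x_j^Tr_{k(t)}$. It starts at zero and is absorbed at $\pm1$, and each absorption changes the velocities of the others.

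## 3 Understanding LAR under a Gaussian design

We use the setting customary in exact analyses of the Lasso.

**Assumption 2.** *Suppose $y=X\beta+\varepsilon$, where $X,\beta,\varepsilon$ are independent and:*

- *(G1) $X$ has independent $\mathcal N(0,1/n)$ entries and $\varepsilon\sim\mathcal N(0,\sigma^2I_n)$, with $\sigma\ge0$.*
- *(G2) The $\beta_j$ are independent copies of a bounded variable $\Theta$ whose support contains $0$.*
- *(G3) $p/n\to\gamma\in(0,\infty)$, and $q_0\equiv\sigma^2+\gamma\,\mathbb E\Theta^2>0$.*

The columns have nearly unit norm and are not standardized further. Taking $\sigma=0$ gives the population path of Gregory and Nordman (2026). Typical gaps between step correlations will be of order $1/n$, far below the noise in any one correlation, so their margin condition is unavailable.

It is convenient to treat the noise as a variable that never enters. Write $\varepsilon=\sigma\sqrt n\,x_0$, where $x_0$ is one more Gaussian column. Then $y=G\theta$ with $G=[x_0,X]$ and $\theta=(\sigma\sqrt n,\beta_1,\dots,\beta_p)$, indexed by $0,\dots,p$. Define
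$$
\mathcal I_k=\{0,\dots,p\}\setminus\mathcal A_k,\qquad D_k=\frac1n\sum_{j\in\mathcal I_k}\theta_j^2,\qquad s_k=\frac n{\|r_k\|^2},\qquad Z_k=s_kG^Tr_k .
$$
By Lemma 1, $t_k$ and $j_k$ are functions of $(s_i,Z_i)_{i<k}$.

**Theorem 3.** *Assume (G1) and condition on $\beta$, with $\theta\neq0$. Let $B_0,\dots,B_p$ be standard Brownian motions and $\chi_1^2,\dots,\chi_n^2$ chi-squared variables with the indicated degrees of freedom, all independent. Then $(j_k,s_k,Z_k)_k$ has the law of the sequence generated by the entrance rule of Lemma 1 and*
$$
s_0=\frac n{D_0\chi_n^2},\qquad s_k=s_{k-1}+\frac{D_{k-1}}{D_k}\,\frac{Z_{k-1,j_k}^2}{\chi^2_{n-k}},\tag{2}
$$
$$
Z_{k,j}=\{B_j(s_k)+\kappa_k\theta_j\}\,\mathbb I(j\in\mathcal I_k),\qquad \kappa_kD_k+\frac1n\sum_{j\in\mathcal I_k}\theta_jB_j(s_k)=1.\tag{3}
$$
*If $D_k=0$ or $k=n$, then $s_k=\infty$ and the path ends.*

Each variable thus carries its own Brownian motion, and the variables interact only through the two scalars $s_k$ and $\kappa_k$.

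## 4 Estimation properties of the LAR path

### 4.1 The limit of the path

Let $W$ be a standard Brownian motion independent of $\Theta$. Given functions $q$ and $\rho$ on an interval starting at zero, define
$$
V(t)=W(q(t))+\rho(t)\Theta,\quad H(t)=\int_0^tV,\quad T=\inf\{t:|H(t)|=1\},\quad a(t)=\gamma\,\mathbb P(T\le t),\tag{4}
$$
with $\inf\emptyset=\infty$. We write $\mathbb E[\,\cdot\,;A]$ for an expectation restricted to the event $A$.

**Definition 4.** A *solution* is a pair of continuous functions $(q,\rho)$, with $q$ positive and nonincreasing and $a<1$, such that at every $t$
$$
q(t)=\sigma^2\rho(t)+\gamma\,\mathbb E[\Theta V(t);T>t],\qquad
q(t)\{1-\rho(t)\}=\gamma\,\mathbb E[W(q(t))V(t);T\le t].\tag{5}
$$

These equations force $q(0)=q_0$ and $\rho(0)=1$. At time $t$ they involve $(q,\rho)$ only on $[0,t]$. Our main result is that they determine the LAR path.

**Theorem 5 (Limit of the LAR path).** *Under Assumption 2:*

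*(i) There are $t_*\in(0,\infty]$ and a solution on $[0,t_*)$ of which every solution is a restriction. The function $a$ is continuous and strictly increasing, and $q$ is strictly decreasing. If $t_*<\infty$, then $q(t)\to0$ as $t\uparrow t_*$.*

*(ii) For each $\bar t<t_*$, uniformly over $t\le\bar t$ and in probability,*
$$
k(t)/n\to a(t),\qquad \|r_{k(t)}\|^2/n\to q(t),\qquad \varepsilon^Tr_{k(t)}/n\to\sigma^2\rho(t).
$$

*(iii) The empirical distribution of $\big(\beta_j,\hat T_j\wedge\bar t,(x_j^Tu(t))_{t\le\bar t}\big)$, $1\le j\le p$, converges weakly in probability to the law of $\big(\Theta,T\wedge\bar t,(H(t\wedge T))_{t\le\bar t}\big)$. Also, for each Borel set $\mathcal B$ and $t<t_*$,*
$$
p^{-1}\#\{j\in\mathcal A_{k(t)}:\beta_j\in\mathcal B\}\overset p\to\mathbb P(\Theta\in\mathcal B,\ T\le t).
$$

In particular, if $k/n\to a(t)$ with $0<t<t_*$, then $\hat C_k\overset p\to1/t$. The proportion of null variables in $\mathcal A_k$ tends to $\mathbb P(\Theta=0\mid T\le t)$, and the proportion of signal variables found tends to $\mathbb P(T\le t\mid\Theta\ne0)$.

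**Remark 6.** The bounds $\mathbb P(|H(t)|\ge1)\le\mathbb P(T\le t)\le\mathbb P(\sup_{[0,t]}|V|\ge1/t)$ give $\log a(t)\sim-1/(2q_0t^2)$ as $t\downarrow0$. Since $q_0$ depends on $\sigma$, the sample and population step correlations have different limits early in the path. The consistency that holds for fixed $p$ therefore fails here.

### 4.2 The termination point

The next result shows that Theorem 5 accounts for all but $o(n)$ steps. Let $a_*=\lim_{t\uparrow t_*}a(t)$.

**Theorem 7.** *Under Assumption 2,*
$$
m/n\overset p\to a_*,\qquad p^{-1}\#\{j\notin\mathcal A_m:\beta_j\ne0\}\overset p\to\mathbb P(\Theta\ne0,\ T=\infty).
$$
*If $\sigma>0$, then $a_*=\min\{1,\gamma\}$. If $\sigma=0$, then $\mathbb P(\hat b_m=\beta)$ tends to one when $a_*<1$, and to zero when $\mathbb P(\Theta\ne0,T=\infty)>0$.*

With $\sigma=0$, this gives the length of the population path. Exact recovery occurs for every $\gamma$ once $\mathbb P(\Theta\neq0)$ is small enough, and it fails if $\gamma\mathbb P(\Theta\ne0)>1$. The theorem leaves exact recovery undecided when $a_*=1$ and the missed proportion is zero.

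### 4.3 Prediction and estimation error

The error of the coefficients depends on the history of the path, through the following kernel.

**Lemma 8.** *There is a measurable kernel $N$, bounded on $\{\tau\le t\le\bar t\}$ for each $\bar t<t_*$, such that*
$$
\gamma\,\mathbb E[V(t)W(q(t'));T\le t]=a(t)q(t)+\int_0^tN(t,\tau)\,q(\tau\vee t')\,d\tau,\qquad t'\le t.\tag{6}
$$
*For each $t$, this determines $N(t,\cdot)$ almost everywhere.*

Let $Y$ be the centered Gaussian process solving the Volterra equation
$$
(\mathcal KY)(t)\equiv\{1-a(t)\}Y(t)-\int_0^tN(t,\tau)Y(\tau)\,d\tau=W(q(t)).
$$
Also put $\bar\rho(t)=t^{-1}\int_0^t\rho$ and $R(t)=2t^{-2}\int_0^t\tau q(\tau)\,d\tau$.

**Theorem 9.** *Under Assumption 2, let $k/n\to a(t)$ with $0<t<t_*$. Then, in probability,*
$$
\frac{\|y-\hat y_k\|^2}n\to R(t),\qquad \frac{\|\hat y_k-X\beta\|^2}n\to R(t)+\sigma^2\{1-2\bar\rho(t)\},
$$
$$
\sigma^2+\frac{\|\hat b_k-\beta\|^2}n\to\operatorname{Var}\Big(\frac1t\int_0^tY\Big),\qquad \sigma^2+\frac{\|\bar b_k-\beta\|^2}n\to\operatorname{Var}Y(t).
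$$

The last two quantities are the mean squared errors of LAR and of its least squares refit in predicting a new observation.

### 4.4 Degrees of freedom

For $\sigma>0$, the degrees of freedom of the $k$-step fit are $\mathrm{df}_k=\sigma^{-2}\sum_i\operatorname{Cov}\{(\hat y_k)_i,y_i\mid X,\beta\}$.

**Theorem 10.** *Suppose Assumption 2 holds with $\sigma>0$. Let $k/n$ tend to any point of $(0,\min\{1,\gamma\})$, and write this point as $a(t)$. Then*
$$
\mathrm{df}_k/n\overset p\to1-\bar\rho(t),\qquad\text{and}\qquad 1-\bar\rho(t)<a(t).
$$

Thus the $C_p$ statistic with penalty $2\sigma^2k$ overstates the risk by a positive multiple of $n$. This holds for every aspect ratio and noise level, even when $\beta=0$.

Equation (19) expresses the deficit as an average of jumps. A particle that barely reaches $\pm1$ stays active forever, even if it would otherwise have turned back. Jump terms in Stein's formula were studied by Tibshirani (2015) and Mikkelsen and Hansen (2018) as a cost of model search. For LAR their net contribution is negative.

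The same limit holds at fixed $t$. For the Lasso at a fixed penalty, the degrees of freedom equal the expected size of the active set (Zou et al., 2007; Tibshirani and Taylor, 2012). The two methods therefore differ at leading order at every penalty level $1/t>1/t_*$.

## 5 Practical inference from LAR

Fix $t\in(0,t_*)$ and define
$$
\hat c_j=x_j^T\{y-\hat y(t\wedge\hat T_j)\}.
$$
For an active variable, this is its signed step correlation. For an inactive variable, it is the current correlation with the residual. By Theorem 5, its limiting distribution function when $\beta_j=b$ is
$$
F_b(x)=\mathbb P\{H(t\wedge T)/(t\wedge T)\le x\mid\Theta=b\},
$$
which depends on the unknowns only through $(q,\rho)$.

We estimate $q$ by $\hat q(\tau)=\|r_{k(\tau)}\|^2/n$. For $\rho$ we perturb the response, in the spirit of Ye (1998). Draw $\tilde\varepsilon\sim\mathcal N(0,I_n)$ independently and run LAR once more, on $y+n^{-1/4}\tilde\varepsilon$. If $\tilde r(\tau)$ is the least squares residual of that run at time $\tau$, set
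$$
\hat\rho(\tau)=n^{-3/4}\,\tilde\varepsilon^T\tilde r(\tau).
$$
Let $\hat F_b$ be $F_b$ computed from $(\hat q,\hat\rho)$, which requires simulating only the scalar process (4). Define
$$
\hat I_j=\{b:\alpha/2\le\hat F_b(\hat c_j)\le1-\alpha/2\}.
$$
This orders outcomes as is done for inference after a sequential test (Siegmund, 1978).

**Theorem 11.** *Under Assumption 2, all the sets $\hat I_j$ are intervals with probability tending to one. For every Borel set $\mathcal B$,*
$$
p^{-1}\#\{j:\beta_j\in\mathcal B,\ \beta_j\in\hat I_j\}\overset p\to(1-\alpha)\,\mathbb P(\Theta\in\mathcal B).
$$

Average coverage is thus exact among null variables, among signal variables, and within any range of effect sizes having positive probability. It is not conditional on selection. Neither $\sigma$ nor the law of $\Theta$ needs to be known.

## 6 Discussion

Near ties can make the entrance of a particular variable unstable. Nevertheless, the LAR path has a deterministic statistical limit, and its output supports inference when $p>n$. The discontinuities of the algorithm remain visible in that limit as a loss of degrees of freedom.

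The results are restricted to independent Gaussian regressors and bounded coefficients. We have not obtained convergence rates or evaluated the limits numerically, so the size of the deficit in Theorem 10 at moderate $n$ remains to be studied. Correlated designs would require a new uniqueness argument, because the particles would then interact directly.

## Appendix A. Proofs of results from Sections 2 and 3

**Proof of Lemma 1.** By (1), the continuous functions $t\{y-\hat y(t)\}$ and $t\hat b(t)$ start at zero and have derivatives $r_k$ and $\bar b_k$ on $(t_k,t_{k+1})$. Variable $j$ enters when $|x_j^T\{y-\hat y(t)\}|$ reaches $1/t$. Afterwards $x_j^Tr_k=0$. ∎

**Proof of Theorem 3.** Let $e_0,\dots,e_p$ be the standard basis. Put $\mathcal E_k=\operatorname{span}\{\theta,e_j:j\in\mathcal A_k\}$ and $\mathcal L_k=G\mathcal E_k$, and let $\Pi_k$ and $\Pi_k'$ project onto $\mathcal E_k^\perp$ and $\mathcal L_k^\perp$.

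The vector $z_k=s_kr_k$ lies in $\mathcal L_k$. It satisfies $y^Tz_k=n$, $\|z_k\|^2=ns_k$, and $x_j^Tz_k=0$ for $j\in\mathcal A_k$. Hence $z_k-z_{k-1}$ is orthogonal to $\mathcal L_{k-1}$. With $l=j_k$ and $\tilde x=\Pi'_{k-1}x_l$, it follows that
$$
z_k-z_{k-1}=-Z_{k-1,l}\,\tilde x/\|\tilde x\|^2,\qquad n(s_k-s_{k-1})=Z_{k-1,l}^2/\|\tilde x\|^2.\tag{7}
$$

Let $\mathcal G_k$ be generated by $j_1,\dots,j_k$, $G(I-\Pi_k)$ and $(I-\Pi_k')G$. We show inductively that, given $\mathcal G_k$, the block $\Pi_k'G\Pi_k$ has independent $\mathcal N(0,1/n)$ entries in orthonormal bases of $\mathcal L_k^\perp$ and $\mathcal E_k^\perp$.

The index $l$ is $\mathcal G_{k-1}$-measurable, and $\|\Pi_{k-1}e_l\|^2=D_k/D_{k-1}$. First reveal the column of the previous block in the direction $\Pi_{k-1}e_l$. This reveals $\tilde x$, and $n\|\tilde x\|^2$ is conditionally distributed as $(D_k/D_{k-1})\chi^2_{n-k}$. The other columns are independent of it. Next reveal their row in the direction $\tilde x$, namely $\Pi_kG^T\tilde x/\|\tilde x\|\sim\mathcal N(0,\Pi_k/n)$. What remains is the new block, which is independent of both. The case $k=0$ is the same, with directions $\theta$ and $y$.

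By (7), we obtain (2). Also, given $\mathcal G_{k-1}$ and $s_k$,
$$
\Pi_k(Z_k-Z_{k-1})\sim\mathcal N\big(0,(s_k-s_{k-1})\Pi_k\big),
$$
where $Z_{-1}=0$ and $s_{-1}=0$. Let $\mathbf B=(B_0,\dots,B_p)$. Since $\Pi_k\Pi_{k-1}=\Pi_k$, the strong Markov property shows that $\Pi_k\mathbf B(s_k)$ has the same transitions as $\Pi_kZ_k$. The rest of $Z_k$ is fixed by $\theta^TZ_k=n$ and $Z_{k,j}=0$ for $j\in\mathcal A_k$. This gives (3). ∎

## Appendix B. Proofs of Section 4 results

Constants $c,C>0$ may change between lines and may depend on the time horizon $\bar t$.

Let $B(v)=vW(1/v)$, again a standard Brownian motion, and put
$$
s=1/q,\qquad\kappa=\rho/q,\qquad Z(t)=B(s(t))+\kappa(t)\Theta=s(t)V(t),\qquad D(t)=\sigma^2+\gamma\mathbb E[\Theta^2;T>t].
$$
Using $\mathbb E[\Theta B(v)]=0$, equations (5) are equivalent to
$$
\gamma\mathbb E[\Theta B(s);T\le t]=\kappa D-1,\qquad \gamma\mathbb E[B(s)^2;T\le t]=s-\kappa^2D.\tag{8}
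$$
The first equation forces $D>0$. The event $\{T\le t\}$ is determined by $\Theta$ and by $B$ up to time $s(t)$.

The following decomposition is used repeatedly. It requires only that $q$ be positive and nonincreasing, and that $\rho$ be bounded and measurable, on $[0,\bar t]$. Fix $t$ and let $\eta=W(q_*)$ with $0<q_*\le q(t)$. Unless stated otherwise, $q_*=q(t)$. On $[0,t]$, the process $V^\circ=V-\eta$ is independent of $\eta$. Put $S=\sup_{[0,t]}|V^\circ|$ and $J(\tau)=\tau^{-1}\int_0^\tau V^\circ$. Then $H(\tau)=\tau\{\eta+J(\tau)\}$, so
$$
\{T>t\}=\{L<\eta<U\},\qquad U=\min_{\tau\le t}\{\tau^{-1}-J(\tau)\},\quad L=\max_{\tau\le t}\{-\tau^{-1}-J(\tau)\}.\tag{9}
$$
Finally, let $w(t)=\exp\{-1/(2q_0t^2)\}$.

**Lemma 12.** *For such $(q,\rho)$:*

*(i) $\mathbb P(\max_{[0,t]}|H|=1\mid\Theta)=0$ for every $t$.*

*(ii) If $q(0+)=q_0$, then for $0<t<t'\le\min\{2t,\bar t\}$,*
$$
\mathbb P(t<T\le t')\le C(t'-t)/t^2,\qquad \mathbb E[V(T)^2;t<T\le t']\ge c(t'-t)w(t)^{9/8}.
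$$

**Proof.** The event in (i) forces $\eta\in\{L,U\}$.

For (ii), use the decomposition at time $t'$. As the horizon moves from $t$ to $t'$, each of $L$ and $U$ moves by at most $(t'-t)(t^{-2}+2S/t)$. The density of $\eta$ is bounded, which gives the upper bound.

For the lower bound, let $\delta=1/(4\bar t)$. Since $0$ is in the support of $\Theta$, we have $\mathbb P(S\le\delta)\ge c$. On this event, $\tau^{-1}-J(\tau)$ has derivative at most $-1/(2\tau^2)$. The interval $[1/t'-J(t'),\,1/t-J(t))$ thus has length at least $c(t'-t)$ and lies in $[3\delta,1/t+\delta]$. When $\eta$ is in this interval, $V\ge2\delta$ on $[0,t']$ and $t<T\le t'$. The density of $\eta$ there is at least $c\exp\{-(1/t+\delta)^2/(2q(t'))\}$. This is at least $cw(t)^{9/8}$, because $q(2t)\to q_0$ as $t\downarrow0$. ∎

**Lemma 13.** *Suppose a solution on $[0,\bar t]$ satisfies*
$$
s(t')-s(t)\ge\frac{\gamma\,\mathbb E[Z(T)^2;t<T\le t']}{1-a(t)},\qquad t<t'.\tag{10}
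$$
*Then it is the only solution on $[0,\bar t]$.*

**Proof.** Let $(\tilde q,\tilde\rho)$ be another solution, driven by the same $(\Theta,W)$. Put
$$
\Delta(t)=\sup_{[0,t]}(|q-\tilde q|+|\rho-\tilde\rho|),\qquad \mathcal R_t=\sup_{\tau\le t}|H(\tau)-\tilde H(\tau)|/\tau .
$$
We bound each of these in terms of the other.

Fix $t$, and take $q_*=q(t)\wedge\tilde q(t)$ and $v=1/q_*$. Let
$$
\xi=\big(1,\ \Theta^2,\ \Theta B(v),\ B(v)^2-v\big),\qquad M=\gamma\mathbb E[\xi;T\le t].
$$
By (8) and the martingale properties of $B$,
$$
\kappa(t)=\frac{1+M_3}{q_0-M_2},\qquad s(t)=\frac{\kappa(t)^2(q_0-M_2)+M_4}{1-M_1}.
$$
The same holds for the second solution, and the denominators are bounded away from zero on $[0,\bar t]$. So the two solutions differ at $t$ by at most $C\|M-\tilde M\|$.

By (9), the events $\{T\le t\}$ and $\{\tilde T\le t\}$ differ only if $\eta$ lies between $U$ and $\tilde U$, or between $L$ and $\tilde L$. These intervals are independent of $\eta$, have length at most $\mathcal R_t$, and lie in $\{|\eta|\ge1/t-S\vee\tilde S\}$. As $B(v)=v\eta$, the product of $\|\xi\|$ and the density of $\eta$ is at most $C\exp\{-0.9\eta^2/(2q_0)\}$. The Cauchy–Schwarz inequality gives
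$$
\|M-\tilde M\|\le C\|\mathcal R_t\|_{L^2}\big\{w(t)^{3/2}+\mathbb P(S\vee\tilde S>0.05/t)\big\}^{1/2}.
$$
Up to an additive constant, $S\vee\tilde S$ is bounded by the maximum modulus of a Brownian motion over a time $q_0-q_*$. This time vanishes as $t\downarrow0$, so the last probability is at most $Cw(t)^{3/2}$. Therefore
$$
\Delta(t)\le Cw(t)^{3/4}\|\mathcal R_t\|_{L^2}.\tag{11}
$$
In particular, $K(t)=\int_0^t\Delta^2w^{-3/2}$ is finite.

For the reverse bound, let $\tau'<\tau$. Apply (10) and Lemma 12 on $[\tau'\vee(29\tau/30),\tau]$ to get
$$
q(\tau')-q(\tau)\ge c(\tau-\tau')w(\tau)^{5/4}.
$$
The increments $W(q)-W(\tilde q)$ at $\tau'$ and at $\tau$ have covariance at most $\Delta(\tau)$ in modulus. The covariance is zero unless $q(\tau')-q(\tau)\le2\Delta(\tau)$, which requires $\tau-\tau'\le C\Delta(\tau)w(\tau)^{-5/4}$. Hence the Gaussian process $\Xi(t)=\int_0^t\{W(q)-W(\tilde q)\}$ satisfies
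$$
\mathbb E\{\Xi(t)-\Xi(t')\}^2\le C\int_{t'}^t\Delta^2w^{-5/4},\qquad t'<t.
$$
Sudakov–Fernique comparison with a time-changed Brownian motion, together with Gaussian concentration, gives $\mathbb E\sup_{[0,t]}\Xi^2\le Cw(t)^{1/4}K(t)$. The drift term $\Theta\int(\rho-\tilde\rho)$ obeys the same bound by Cauchy–Schwarz. Summing over dyadic intervals,
$$
\|\mathcal R_t\|_{L^2}\le CK(t)^{1/2}\sum_{i\ge0}\frac{w(2^{-i}t)^{1/8}}{2^{-i}t}\le CK(t)^{1/2}.
$$
With (11), this gives $K'\le CK$. Since $K(0)=0$, we conclude that $\Delta=0$. ∎

From now on we use the construction in Theorem 3. Its filtration contains $\beta$ and all the chi-squared variables at time zero, so $j_k$ and $s_k$ are known at Brownian time $s_{k-1}$. In the next two proofs, the noise level may be any sequence $\sigma_n\to\sigma$.

**Lemma 14.** *For each $\bar s<\infty$,*
$$
\max_{k:\,s_k\le\bar s}\Big|\kappa_k^2D_k+\frac1n\sum_{j\in\mathcal A_k}B_j(s_k)^2-s_k\Big|\overset p\to0 .
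$$

**Proof.** By (3), $Z_k$ is the projection of $\mathbf B(s_k)$ onto the affine space
$$
\mathcal H_k=\{z:\theta^Tz=n,\ z_j=0\text{ for }j\in\mathcal A_k\},
$$
which has codimension $k+1$. For $s_{k-1}<v\le s_k$, let $Q(v)=\operatorname{dist}^2(\mathbf B(v),\mathcal H_k)$. The expression in the lemma is $Q(s_k)/n-s_k$.

By Pythagoras and (2), $Q$ jumps by $\chi^2_{n-k}(s_k-s_{k-1})$ at the start of this interval. Within the interval, Itô's formula gives drift $k+1$. Thus
$$
Q(s_k)=\sum_{i=0}^k(\chi^2_{n-i}+i+1)(s_i-s_{i-1})+M(s_k),
$$
where $M$ is a local martingale with quadratic variation $4\int Q$.

Let $\iota_n=1+\max_{i\le n}|\chi_i^2-i|=o_P(n)$. The sum differs from $ns_k$ by at most $\iota_ns_k$. Stop at the last $s_k\le\bar s$, which is a stopping time. Given the chi-squared variables, the stopped $Q$ has mean at most $(n+\iota_n)\bar s$. Doob's inequality then gives $\sup|M|=O_P(\sqrt n)$. ∎

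**Proof of Theorem 5.** Use the same variables $\beta_j,B_j,\chi_i^2$ for all $n$. Any subsequence has a further subsequence along which, almost surely:

- the convergence in Lemma 14 holds for every integer $\bar s$, and $\iota_n/n\to0$;
- the empirical law of $(\beta_j,B_j)$ converges to the law of $(\Theta,B)$, together with all moments of $\sup_{[0,\bar s]}|B_j|$.

Fix such an outcome, an integer $\bar s>1/q_0$, and $\delta\in(0,1)$.

*Step 1: limit points are solutions.* Let $k^*$ be the first $k$ with $s_k>\bar s$ or $k>(1-\delta)n$, with $k^*=t_{k^*}=\infty$ if there is none. For large $n$ and $k<k^*$, Lemma 14 gives $\kappa_k^2D_k\le\bar s+1$. Then (3) and Cauchy–Schwarz give $1\le C\sqrt{D_k}$. So
$$
D_k\ge c,\qquad|\kappa_k|\le C\qquad(k<k^*),\tag{12}
$$
with constants that do not depend on $\delta$.

Let $(s^n,\kappa^n)(t)$ equal $(s_k,\kappa_k)$ at $k=k(t)\wedge(k^*-1)$. Let $T_j^n$ be the exit time from $(-1,1)$ of
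$$
H_j^n(t)=\int_0^t\{B_j(s^n)+\kappa^n\beta_j\}/s^n .
$$
By Lemma 1, these are the LAR entrance times up to time $t_{k^*}$.

By the Helly and Arzelà–Ascoli theorems, pass to a subsequence on which $s^n\to s$ almost everywhere, $\int_0^\cdot\kappa^n/s^n\to\int_0^\cdot\rho$ locally uniformly with $\rho$ bounded, and $t_{k^*}\to\tau_*\in[0,\infty]$. Define $H$ and $T$ from $(1/s,\rho)$.

The maps $(\beta_j,B_j)\mapsto H_j^n$ converge to $(\Theta,B)\mapsto H$ along any convergent sequence of arguments. By Lemma 12(i) at rational times, the exit time is almost surely continuous at $H$, and $T$ has no finite atoms. Hence the empirical law of $(\beta_j,B_j,T_j^n)$ converges to that of $(\Theta,B,T)$. For continuous $f$ of polynomial growth, it follows that
$$
\frac1n\sum_{j\in\mathcal A_k}f(\beta_j,B_j)-\gamma\mathbb E[f(\Theta,B);T\le t]\to0,\tag{13}
$$
uniformly over $k\le k^*$ and bounded $t\in[t_k,t_{k+1}\wedge t_{k^*}]$. By path continuity, (13) is also uniform over $f=\Theta B(v)$ and $f=B(v)^2$ with $v\le\bar s$.

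For $k\le k^*$, (2) and (12) give
$$
s_k-s_{k-1}\le Cn^{-1}\Big(1+\sup_{[0,\bar s]}B_{j_k}^2\Big).
$$
With (13), this shows that $s$ may be taken continuous, that $s^n\to s$ locally uniformly, and that the last jump $s_{k^*}-s_{k^*-1}$ vanishes. Formula (3) then gives locally uniform convergence of $\kappa^n$ to a continuous limit.

Passing to the limit in (3) and Lemma 14 yields (8) up to time $\tau_*$. Passing to the limit in $s_k-s_{k-1}\ge Z^2_{k-1,j_k}/\chi^2_{n-k}$ yields (10). Moreover, if $\tau_*<\infty$, then $s(\tau_*)=\bar s$ or $a(\tau_*)=1-\delta$. In particular, $\tau_*>0$.

*Step 2: the maximal solution.* By Lemma 13, all solutions obtained in Step 1 agree on their common domains. They define one solution on $[0,t_*)$, where $t_*$ is the supremum of the values $\tau_*$. Lemma 12 and (10) give the stated continuity and strict monotonicity.

Suppose that $t_*<\infty$ and that $s$ is bounded. Then $\rho$ is bounded by (12). Taking $\bar s>\sup s$ and $\delta\downarrow0$ in Step 1 shows that $a(t)\to1$ as $t\uparrow t_*$. Near $t_*$, Lemma 12(ii) gives $1-a(t)\le C(t_*-t)$. Its lower bound and (10) then give $ds\ge c\,dt/(t_*-t)$, contradicting boundedness. So $q\to0$ at a finite $t_*$, and no solution extends to $t_*$. With Lemma 13, this proves (i).

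*Step 3: convergence.* Given $\bar t<t_*$, choose $\bar s>s(\bar t)$ and $\delta<1-a(\bar t)$. Every limit point then has $\tau_*>\bar t$ and equals the maximal solution on $[0,\bar t]$. Hence $(s_{k(t)},\kappa_{k(t)},k(t)/n)\to(s,\kappa,a)(t)$ uniformly in probability. Also, (3) gives
$$
\frac{\varepsilon^Tr_k}n=\frac{\sigma_n^2\kappa_k+\sigma_nB_0(s_k)/\sqrt n}{s_k}.\tag{14}
$$
This proves (ii).

Let $(H_j,T_j)$ be built from $(\beta_j,B_j)$ and the limiting $(q,\rho)$. These are independent copies of $(H,T)$. The continuity argument of Step 1, on a slightly longer interval, gives
$$
\frac1p\sum_j\Big(|\hat T_j\wedge\bar t-T_j\wedge\bar t|+\sup_{t\le\bar t}|x_j^Tu(t)-H_j(t\wedge T_j)|\Big)\overset p\to0.\tag{15}
$$
As $T$ has no finite atoms, $\mathcal A_{k(t)}$ and $\{j:T_j\le t\}$ differ in $o_P(n)$ indices, uniformly over $t\le\bar t$. The law of large numbers now gives (iii). ∎

**Lemma 15.** *For each $\delta\in(0,1)$, the following holds with probability tending to one. We have $\|G\|\le C$, and $\|Gf\|\ge c\|f\|$ for all $f\in\operatorname{span}\{\theta,e_j:j\in\mathcal A\}$ and all $\mathcal A$ with $|\mathcal A|\le(1-\delta)n$.*

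**Proof.** The first bound is standard. For $2\le d\le n$, the least singular value of an $n\times d$ standard Gaussian matrix is at most $x\sqrt n$ with probability at most $\{exn/(n-d+1)\}^{n-d+1}$ (Chen and Dongarra, 2005, Lemma 4.1). A union bound over $\mathcal A$ gives failure probability at most $2^p(ec/\delta)^{\delta n}$, which vanishes for small $c$. ∎

Below, coefficient vectors are padded with a zero in coordinate $0$, so that $r_k=G(\theta-\bar b_k)$.

**Proof of Theorem 7.** We have $k(t)\le m\le\min\{n,p\}$. So the limit of $m/n$ needs proof only when $a_*<\min\{1,\gamma\}$.

In that case $q(t)\to0$ as $t\uparrow t_*$. Otherwise $t_*=\infty$ and $\mathbb P(T>t)\le\mathbb P(|H(t)|<1)\le C/t$, which gives $a_*=\gamma$. Choose $\delta$ with $a_*<1-2\delta$. By Lemma 15, $\|r_k\|^2\ge c^2nD_k$ for $k\le(1-\delta)n$. Hence $D(t)\to0$. This forces $\sigma=0$ and $\mathbb P(\Theta\ne0,T>t)\to0$.

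Fix $t^\circ<t_*$, and let $t^\dagger$ be the time of step $m^\dagger=m\wedge\lfloor(1-\delta)n\rfloor$. Put
$$
\mathcal S=\{j:\beta_j\ne0,\ \hat T_j>t^\circ\},\qquad \ell_j=\hat T_j\wedge t^\dagger-t^\circ,\qquad z=u(t^\dagger)-u(t^\circ).
$$
Since $r_k^Tr_{k'}=\|r_{k'}\|^2=y^Tr_{k'}$ for $k\le k'$,
$$
\|z\|^2=2\int_{t^\circ}^{t^\dagger}(t-t^\circ)\|r_{k(t)}\|^2dt=2\int_{t^\circ}^{t^\dagger}\beta^TX^T\{u(t^\dagger)-u(t)\}\,dt .
$$
The middle expression is at least $c^2\sum_{\mathcal S}\beta_j^2\ell_j^2$. By Lemma 1, the last is at most $4\sum_{\mathcal S}|\beta_j|\ell_j$. Cauchy–Schwarz gives $\|z\|^2\le C|\mathcal S|$.

Let $x\in(0,1)$. A variable entering in $(t^\circ,t^\dagger]$ has either $1-x\le|x_j^Tu(t^\circ)|<1$ or $|x_j^Tz|>x$. Given $\Theta$, the variable $H(t^\circ)$ is normal with variance increasing in $t^\circ$. For $t^\circ$ bounded away from zero, we therefore get
$$
m^\dagger/n\le a(t^\circ)+Cx+Cx^{-2}\,\mathbb P(\Theta\ne0,T>t^\circ)+o_P(1).
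$$
Letting $t^\circ\uparrow t_*$ and then $x\downarrow0$ proves that $m/n\to a_*$.

The limit of the missed proportion now follows from Theorem 5(iii), and recovery fails when that limit is positive. If $\sigma=0$, then $r_m=0$. When also $a_*<1$, Lemma 15 gives $\hat b_m=\bar b_m=\beta$.

Finally, for $\sigma=0$, the bound on $z$ with $t^\circ=0$ and $\delta=1/2$ gives $m^\dagger\le\|X^Tz\|^2\le C|\mathcal S|$. So $a_*<1$ when $\mathbb P(\Theta\ne0)$ is small, as claimed after the theorem. ∎

**Proof of Lemma 8.** Fix $t$. Let $f=\sum_ic_iq(\cdot\vee\tau_i)$ and $W_f=\sum_ic_iW(q(\tau_i))$, with $\tau_i\le t$. Let $T_x$ be the exit time when $V$ is replaced by $V+xf$. By the Cameron–Martin formula,
$$
\gamma\mathbb E[V(t)W_f;T\le t]-a(t)f(t)=\lim_{x\to0}\frac\gamma x\,\mathbb E\big[V(t)\{\mathbb I(T_x\le t)-\mathbb I(T\le t)\}\big].
$$

For $|x|\|f\|_\infty\le1$, the extrema in (9) occur at times with $1/\tau\le1/t+2S+2$. So $L$ and $U$ move by at most $|x|\|f\|_{L^1[0,t]}(1/t+2S+2)$. On the intervals they sweep, $1/t\le|\eta|+S+1$ and $|V(t)|\le|\eta|+S$. Integrating over $\eta$ bounds the limit in modulus by $C\|f\|_{L^1}$, uniformly in $t\le\bar t$. The Hahn–Banach theorem gives a bounded $N(t,\cdot)$ satisfying (6).

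If $\int_0^tN_0(\tau)q(\tau\vee t')\,d\tau=0$ for all $t'\le t$, then $(\int_0^{t'}N_0)\,dq(t')=0$. Since $q$ is strictly decreasing, $N_0=0$. This uniqueness, with continuity of the left side of (6), makes $t\mapsto N(t,\cdot)$ weakly continuous. Hence $N$ has a jointly measurable version. ∎

**Proof of Theorem 9.** We have $t_{k+1}\to t$ in probability, and
$$
\|u(t)\|^2=2\int_0^t\tau\|r_{k(\tau)}\|^2d\tau,\qquad \hat y(t)-X\beta=\varepsilon-u(t)/t.
$$
The first two limits follow from Theorem 5(ii).

For the others, let $d(t)=\theta-\bar b_{k(t)}$. We will show that
$$
n^{-1}\langle(\mathcal Kd)(t),(\mathcal Kd)(t')\rangle\overset p\to q(t'),\qquad 0<t\le t'<\bar t<t_*.\tag{16}
$$
The right side is the covariance of $W\circ q$. The operator $\mathcal K^{-1}$ is multiplication by $(1-a)^{-1}$ plus a Volterra operator with bounded kernel, and $\sup\|d\|=O_P(\sqrt n)$ by Lemma 15. So (16) and bounded convergence give $n^{-1}\langle d(t),d(t')\rangle\to\mathbb E[Y(t)Y(t')]$. Lemma 1 then gives the limit for $\hat b_k$. The limit for $\bar b_k$ follows from $\|\bar b_k-\bar b_{k(t)}\|^2\le C\|r_k-r_{k(t)}\|^2=o_P(n)$.

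*Step 1: a recursion for the coefficients.* Now let $k\le k(\bar t)$ be a running index, and write $l=j_k$ and $Z^{(k)}=Z_{k-1,l}$, which is almost surely nonzero. Put
$$
\nu_k=\frac{s_k-s_{k-1}}{(Z^{(k)})^2},\qquad \xi_k=\frac{\Pi_k\{\mathbf B(s_k)-\mathbf B(s_{k-1})\}}{Z^{(k)}}.
$$
Then $(n-k)\nu_k\to1$ uniformly by (2), and $\xi_k$ is conditionally $\mathcal N(0,\nu_k\Pi_k)$. With $\theta^{(k)}$ the restriction of $\theta$ to $\mathcal I_k$, (3) gives
$$
c_k\equiv\frac{Z_k-Z_{k-1}}{Z^{(k)}}=-e_l+\frac{\beta_l\theta^{(k)}}{nD_k}+\xi_k .
$$

Let $\Psi_kf$ be the vector in $f+\mathcal E_k$ whose image under $G$ is orthogonal to $\mathcal L_k$. Put $h_k=\Psi_{k-1}e_l$ and $\zeta_k=s_k(\theta-\bar b_k)$. Then $Gh_k=\tilde x$ and $G\zeta_k=z_k$, so (7) gives
$$
\Psi_0=I-\theta Z_0^T/n,\qquad\Psi_k=\Psi_{k-1}+h_kc_k^T,\qquad\zeta_k-\zeta_{k-1}=-n\nu_kZ^{(k)}h_k,\tag{17}
$$
with $\zeta_0=s_0\theta$. These recursions define the same objects in the Brownian construction.

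The vectors $Gh_k$ are orthogonal and $h_k\in\mathcal E_k$. So, by Lemma 15, with probability tending to one,
$$
\|\Psi_k\|\le C,\qquad\Big\|\sum_k\alpha_kh_k\Big\|^2\le C\sum_k\alpha_k^2\quad\text{for all }(\alpha_k).\tag{18}
$$
In moment calculations, we stop at the first $s_{k-1}$ at which (18) fails for $\Psi_{k-1},h_1,\dots,h_k$, or at which one of $n\nu_k$, $s_k$, $1/D_k$ exceeds a large constant. This has no effect with probability tending to one.

For $j\ge1$ in $\mathcal I_k$,
$$
\|\Psi_ke_j\|^2-\|\Psi_{k-1}e_j\|^2=2c_{k,j}\langle\Psi_{k-1}e_j,h_k\rangle+c_{k,j}^2\|h_k\|^2 .
$$
Here $c_{k,j}$ is conditionally normal, with mean $O(1/n)$ and variance $\nu_k\{1+O(1/n)\}$. Also $\sum_j\langle\Psi_{k-1}e_j,h_k\rangle^2\le C$. Put $\omega_k=1+\sum_{i\le k}\nu_i\|h_i\|^2$. Doob's inequality gives
$$
\sum_{j\ge1}\ \max_{k:\,j\in\mathcal I_k}\big|\|\Psi_ke_j\|^2-\omega_k\big|=O_P(\sqrt n).
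$$
Taking $j=j_i$ shows that $\omega_k=1+\sum_{i\le k}\nu_i\omega_{i-1}+o_P(1)$. By Gronwall's inequality, $\omega_k=(1-k/n)^{-1}+o_P(1)$ uniformly. In the averages below, $\|\Psi_ke_j\|^2$ for $j\in\mathcal I_k\setminus\{0\}$ and $\|h_k\|^2$ may thus be replaced by $(1-k/n)^{-1}$.

*Step 2: $\mathcal Kd$ is nearly the terminal value of a martingale.* Fix $t$, let $g=Z(t)\mathbb I(T\le t)$, and write
$$
F(v)=\mathbb E[g\mid\Theta,B|_{[0,v]}]=F(0)+\int_0^v\psi\,dB .
$$
Let $F_j,\psi_j$ be the copies built from $(\beta_j,B_j)$, with $F_0=\psi_0=0$, and put $\mathbf F=(F_0,\dots,F_p)$. We need three facts, for $\tau\le t$.

(a) On $\{T\le\tau\}$, we have $F(s(\tau))=B(s(\tau))+\kappa(t)\Theta$. Hence $\psi=1$ between $s(T)$ and $s(t)$.

(b) $\gamma\mathbb E[\Theta F(s(\tau));T>\tau]=\{\kappa(t)-\kappa(\tau)\}D(\tau)$. Indeed, (8) gives
$$
\gamma\mathbb E[\Theta Z(t);T>\tau]=1-\sigma^2\kappa(t)+\{\kappa(t)-\kappa(\tau)\}D(\tau),
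$$
and we subtract the value at $\tau=t$.

(c) Let $\Lambda(\tau)=1-a(t)-s(t)\int_\tau^tN(t,\cdot)q$. Then $\gamma\mathbb E\psi(v)=1-\Lambda(\tau)$ for almost every $v=s(\tau)$, and $\gamma\mathbb E[gB(s(0))]=s(0)\{1-\Lambda(0)\}$. Indeed, for $s(0)\le v\le s(t)$, (6) reads
$$
\gamma\int_0^v\mathbb E\psi=\gamma\mathbb E[gB(v)]=a(t)v+s(t)\int_0^tN(t,\tau)q(\tau)\{s(\tau)\wedge v\}\,d\tau .
$$

Let $\delta_k$ be $\mathbf F(s_k)-\mathbf F(s_{k-1})$ restricted to $\mathcal I_k$. Since $\Psi_k$ annihilates the active coordinates, (17) gives
$$
\Psi_k\mathbf F(s_k)-\Psi_{k-1}\mathbf F(s_{k-1})=\big\{\Psi_{k-1}\delta_k+\langle\xi_k,\mathbf F(s_{k-1})\rangle h_k\big\}+\varrho_kh_k,
$$
$$
\varrho_k=-F_l(s_{k-1})+\frac{\beta_l\langle\theta^{(k)},\mathbf F(s_k)\rangle}{nD_k}+\langle\xi_k,\delta_k\rangle .
$$
Write $\approx$ between scalar sequences whose squared differences, summed over $k\le k(t)$, are $o_P(n)$.

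By (15), the law of large numbers and (b), $\langle\theta^{(k)},\mathbf F(s_k)\rangle/(nD_k)=\kappa(t)-\kappa(t_k)+o_P(1)$ uniformly. By (15), (a) and path continuity, $F_l(s_{k-1})\approx Z^{(k)}+\beta_l\{\kappa(t)-\kappa(t_k)\}$. In both statements, exceptional indices are negligible because $\sup|F|$ and the supremum of $|B|$ on bounded intervals have all moments. So the first two terms of $\varrho_k$ together are $\approx-Z^{(k)}$.

For the third term, let $\Delta$ denote an increment over $(s_{k-1},s_k]$. Then
$$
Z^{(k)}\langle\xi_k,\delta_k\rangle=\sum_{j\in\mathcal I_k}\int_{s_{k-1}}^{s_k}\psi_j\,dv+\sum_{j\in\mathcal I_k}\Big(\Delta B_j\Delta F_j-\int_{s_{k-1}}^{s_k}\psi_j\,dv\Big)-\frac{\langle\theta^{(k)},\Delta\mathbf B\rangle\langle\theta^{(k)},\delta_k\rangle}{nD_k}.
$$
Divide by $Z^{(k)}$ and consider the three parts in reverse order, using $\mathbb E\sum_k\|\delta_k\|^2=O(n)$.

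- The last has square at most $O_P(\log n)\nu_k\|\delta_k\|^2$, so it is $\approx0$.
- The middle part is a sum of conditionally independent centered terms. Split according to whether $(\Delta B_j)^2\le\sqrt n\,\Delta s$. Its conditional variance is at most $C\sqrt n\,\nu_k$ times the conditional mean of $\|\delta_k\|^2$, plus a term of expectation $O(e^{-c\sqrt n})$. So it too is $\approx0$.
- By (a), (c), (15) and the law of large numbers in $L^2(dv)$,
$$
\sum_k\int_{s_{k-1}}^{s_k}\Big[\sum_{j\in\mathcal I_k}\psi_j-n\{1-\Lambda(t_k)-a(t_k)\}\Big]^2dv=o_P(n^2).
$$
 Changing $o(n)$ indices costs at most $o(n)\sum_j\int\psi_j^2$ here. By Cauchy–Schwarz, the first part is $\approx n\nu_kZ^{(k)}\{1-\Lambda(t_k)-a(t_k)\}$.

Since $\sum_k(Z^{(k)})^2=O_P(n)$, we obtain $\varrho_k\approx-n\nu_kZ^{(k)}\Lambda(t_k)$. By (17) and (18),
$$
\sum_k\varrho_kh_k=\sum_k\Lambda(t_k)(\zeta_k-\zeta_{k-1})+o_P(\sqrt n)
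$$
in norm.

At the start of the recursion, (b) and (c) give $\langle Z_0,\mathbf F(s_0)\rangle/n\to\kappa(t)-s(0)\Lambda(0)$. Hence
$$
\Psi_0\mathbf F(s_0)=\mathbf F(s_0)-\kappa(t)\theta+\Lambda(0)\zeta_0+o_P(\sqrt n).
$$
At the end, $\Psi_{k(t)}\mathbf F(s_{k(t)})=o_P(\sqrt n)$, because $F(s(t))=0$ on $\{T>t\}$. Summation by parts gives
$$
\Lambda(0)\zeta_0+\sum_{k=1}^{k(t)}\Lambda(t_k)(\zeta_k-\zeta_{k-1})=\{1-a(t)\}\zeta_{k(t)}-s(t)\int_0^tN(t,\tau)q(\tau)\zeta_{k(\tau)}\,d\tau .
$$
Combining these statements,
$$
s(t)(\mathcal Kd)(t)=-M(s_{k(t)})+o_P(\sqrt n).
$$
Here $M$ is the continuous vector martingale, stopped at $s_{k(t)}$, with $M(s_0)=\mathbf F(s_0)-\kappa(t)\theta$ and
$$
dM=\sum_{j\in\mathcal I_k}\psi_j\Psi_{k-1}e_j\,dB_j+h_k\frac{\langle\Pi_k\mathbf F(s_{k-1}),d\mathbf B\rangle}{Z^{(k)}}\qquad\text{on }(s_{k-1},s_k].
$$

*Step 3: inner products.* Let primes denote the same objects for $t'\ge t$, and apply Itô's formula to $\langle M,M'\rangle$. Each martingale has total quadratic variation $O_P(n)$ and supremum norm $O_P(\sqrt n)$.

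We first discard the stochastic integrals. The quadratic variation of $\int\langle M,dM'\rangle$ is at most
$$
O_P(n)\int\max_j(\psi_j')^2\,dv+O_P(1)\sum_k\sup_v\langle M(v),h_k\rangle^2 .
$$
The first term is $o_P(n^2)$, because the $\psi_j'$ are identically distributed and square integrable. For the second, record $M$ each time it has moved a distance $n^{1/4}$. There are $O_P(\sqrt n)$ recorded values, and each such value $z$ has $\sum_k\langle z,h_k\rangle^2\le C\|z\|^2$ by (18). The second term is therefore $O_P(n^{3/2})$. So both stochastic integrals are $o_P(n)$.

In the covariation, each cross term between the two parts of $dM$ and $dM'$ is bounded by an expression of the form
$$
C\max_{k,\,j\ge1}|(\Pi_k\mathbf F'(s_{k-1}))_j|\,\Big(\sum_k\nu_k\Big)^{1/2}\Big(\sum_j\int\psi_j^2\Big)^{1/2}=o_P(n).
$$
For $\tau\le t$, with $F,F',\psi,\psi'$ evaluated at $s(\tau)$, put
$$
\Phi(\tau)=\gamma\mathbb E[FF';T>\tau]-D(\tau)\{\kappa(t)-\kappa(\tau)\}\{\kappa(t')-\kappa(\tau)\}.
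$$
By (b), $n^{-1}\langle\Pi_k\mathbf F(s_{k-1}),\Pi_k\mathbf F'(s_{k-1})\rangle=\Phi(t_k)+o_P(1)$ uniformly. Likewise $n^{-1}\langle M,M'\rangle(s_0)\to\Phi(0)+s(0)$. With Step 1, the terminal value of $\langle M,M'\rangle/n$ tends to
$$
\Phi(0)+s(0)+\int_0^t\frac{\gamma\mathbb E[\psi\psi';T>\tau]}{1-a}\,ds+\int_0^t\frac{\Phi\,da}{(1-a)^2}.
$$

To evaluate this, use (a) and (8) to write
$$
\Phi(\tau)=\gamma\mathbb E[FF']-s(\tau)+\kappa(t)+\kappa(t')-\kappa(t)\kappa(t')q_0 .
$$
Thus $d\Phi=\{\gamma\mathbb E[\psi\psi';T>\tau]-(1-a)\}\,ds$. The two integrals sum to $[\Phi/(1-a)]_0^t+s(t)-s(0)$. Since $\Phi(t)=0$, the limit is $s(t)$. Dividing by $s(t)s(t')$ proves (16). ∎

**Proof of Theorem 10.** Theorem 7 shows that the required $t$ exists. We have $\mathrm{df}_k=\sigma^{-2}\mathbb E[\varepsilon^T\hat y_k\mid X,\beta]$. Lemma 1 and Theorem 5(ii) give $\varepsilon^T\hat y_k/n\to\sigma^2\{1-\bar\rho(t)\}$ in probability. The fit is an average of projections of $y$, so $|\varepsilon^T\hat y_k|\le\|\varepsilon\|\|y\|$. The convergence therefore holds in $L^1$, which gives the limit.

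For the inequality, the second equation of (5) says that $1-\rho(\tau)=\gamma\mathbb E[V(\tau)B(s(\tau));T\le\tau]$. For $\tau\le t$, the martingale property lets us replace $B(s(\tau))$ by $B(s(t))=\eta/q(t)$. Integrating over $\tau$,
$$
t\{1-\bar\rho(t)\}=\frac{\gamma}{q(t)}\,\mathbb E\big[\{H(t)-H(t\wedge T)\}\eta\big].
$$

Condition on $V^\circ$ and write $H(t\wedge T)=f(\eta)$. Increasing $\eta$ raises the whole path, so $f$ is nondecreasing. It has slope $t$ on $(L,U)$ and equals $\pm1$ elsewhere. Hence
$$
df=t\,\mathbb I(L<\eta<U)\,d\eta+d\mu,
$$
where $\mu$ is a nonnegative measure consisting of at most two atoms, with total mass $2-t(U-L)_+$. Let $\varphi$ be the density of $\eta$. Gaussian integration by parts gives
$$
1-\bar\rho(t)=a(t)-\frac\gamma t\,\mathbb E\int\varphi\,d\mu .\tag{19}
$$

By (9), $t(U-L)\le3-t\{J(t/2)-J(t)\}$. Given $\Theta$, the variable $J(t/2)-J(t)$ is normal, and its variance is positive because $q$ is strictly decreasing. So $\mu\ne0$ with positive probability, and the inequality is strict. The derivation of (19) also holds for $\sigma=0$. ∎

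## Appendix C. Proof of the Section 5 result

**Proof of Theorem 11.** The second run has noise $\varepsilon'=\varepsilon+n^{-1/4}\tilde\varepsilon$, with variance $\sigma_n^2=\sigma^2+n^{-1/2}$. Write $\tilde\varepsilon=n^{-1/4}\sigma_n^{-2}\varepsilon'+z$, where $z$ is centered Gaussian, independent of $(X,\beta,\varepsilon')$, with covariance at most $I_n$. Then
$$
\hat\rho(\tau)=\frac{\varepsilon'^T\tilde r(\tau)}{n\sigma_n^2}+n^{-3/4}z^T\tilde r(\tau).
$$
The last term is uniformly $O_P(n^{-1/4}\sqrt{\log n})$. The proof of Theorem 5 allowed $\sigma_n\to\sigma$, and here $\sigma_n\sqrt n\to\infty$. So (14) gives $\hat\rho\to\rho$ uniformly on $[0,t]$, in probability. Also $\hat q\to q$ by Theorem 5(ii).

By Lemma 12(i), the statistic $H(t\wedge T)/(t\wedge T)$ converges almost surely along any sequence of inputs converging uniformly to $(b,q,\rho)$. Its law has no atoms, since $T$ has no finite atoms and $H(t)$ has a density. Hence $F_b(x)$ is jointly continuous. By Pólya's theorem, $\hat F_b(x)-F_b(x)\to0$ in probability, uniformly in $x$ and bounded $b$.

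Let $c_j=H_j(t\wedge T_j)/(t\wedge T_j)$. By (15),
$$
p^{-1}\sum_j|\hat F_{\beta_j}(\hat c_j)-F_{\beta_j}(c_j)|\overset p\to0 .
$$
Given $\beta$, the variables $F_{\beta_j}(c_j)$ are independent and uniform on $(0,1)$. The law of large numbers gives the coverage statement.

Finally, (19) gives $\bar\rho\ge1-a(t)>0$ on $(0,t]$. So, with probability tending to one, $\int_0^\tau\hat\rho>0$ for all $\tau\in(0,t]$. On that event, increasing $b$ raises the path $H$ and cannot decrease the statistic. Thus $\hat F_b(x)$ is nonincreasing in $b$, and each $\hat I_j$ is an interval. ∎
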